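\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[page]{appendix}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mto}{\to^{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Characterization of\\ Dynamic Random Subjective Expected Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duraj (2018) characterizes Dynamic Random Subjective Expected Utility (DR-SEU) by four axioms on history-dependent choice frequencies. We give a short, self-contained proof based on one observation: a mixture of two histories refines both of them. The observation handles the limited observability of menus and the identification of continuation behavior at the same time. It also shows that one of the four axioms, Contraction History Independence, follows from the other three. The cases of correct interim beliefs and of no unforeseen contingencies are proved together. An appendix locates the points at which the original wording has to be made precise for the theorem to be true.
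\end{abstract}

\section{Introduction}

To an outside analyst, the choices of an agent with persistent private information look both random and history dependent. Frick, Iijima and Strzalecki \cite{fis} characterize the resulting data when the private information is an evolving Bernoulli utility. Duraj \cite{duraj} adds payoff-relevant objective states, which the analyst sees after each choice, and lets beliefs evolve along with tastes. The main result of \cite{duraj}, its Theorem 2, says that the data have a DR-SEU representation if and only if they satisfy four axioms: Contraction History Independence, Linear History Independence, R-SEU in every period, and History Continuity.

This paper gives a short proof of that theorem. The difficulty is to show that a history affects later choice only through what it reveals about the agent. The existing proof (Lemmas 2--9 of \cite{duraj}) begins with a separate induction, which shows that the data extend consistently to menus that a history does not lead to. It then constructs separating histories without ties and compares two of them through a chain of mixtures, unions and contractions of menus.

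We replace both arguments by one identity for joint probabilities, equation \eqref{eq:refine}. Apart from it we need only two brief static lemmas. Consistency of the extension becomes a consequence of the theorem instead of an input to it. Contraction History Independence is never used, so it is redundant. We have not seen this noted before.

The statement in \cite{duraj} needs some care. Its third axiom is worded in two ways, as a list of static axioms and as the existence of a static representation. We use the second wording, from which the original dynamic proof also starts. Proposition \ref{prop:zero} shows that no data satisfy the first, so the static theorem of \cite{duraj} is neither needed nor used. We also make explicit two conventions on which the original proof relies: outcomes of probability zero get weight zero in Linear History Independence, and approximating histories in History Continuity may be modified so as to be observable. The theorem is false without either convention. Appendix \ref{app:compare} proves these claims and compares the representations.

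The closest work is \cite{duraj} and the proof of Theorem 1 in \cite{fis}, which it adapts. From them we take the general plan: induct on time, read continuation behavior off histories that identify the agent, and remove ties by History Continuity. The padding of acts with a constant act and the perturbed menus in our necessity proof also come from there. Our point of departure is that, to compare two histories, we mix each with the \emph{whole menus} of the other, where the earlier proof mixes it with the chosen acts only. That a mixture of menus reveals joint choice from them goes back to Gul and Pesendorfer \cite{gp}; see also Lin \cite{lin}. Lemma \ref{lem:sep} is the separation lemma of Ahn and Sarver \cite{as}, applied to acts, and the static model builds on Lu \cite{lu}. Identity \eqref{eq:refine} is related to the marginality conditions of Chambers, Masatlioglu and Turansick \cite{cmt} and Li \cite{li}, who study joint choice from exogenous menus. No result of these papers is assumed below.

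Section \ref{sec:static} sets up the static model. Section \ref{sec:dynamic} introduces the dynamic model and states the theorem, and Section \ref{sec:conc} concludes. Appendices \ref{app:static} and \ref{app:main} contain the entire proof. We first illustrate its main step.

\subsection{Example}

An investor has one of several types. Suppose that type $a$, and no other type, chooses $f$ from a menu $A$. Suppose the same is true of $g$ in a menu $B$. Why should the two observations predict the same behavior tomorrow?

Offer the menu $\frac12A+\frac12B$. The investor picks $\frac12f'+\frac12g'$ from it exactly when she would pick $f'$ from $A$ and $g'$ from $B$. By Linear History Independence, the prediction after $(f,A)$ is the average of the predictions after the choices $\frac12f+\frac12g'$ with $g'\in B$. Only $g'=g$ ever occurs. So the prediction after $(f,A)$ is the prediction after $\frac12f+\frac12g$, and by symmetry so is the prediction after $(g,B)$.

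\section{Static Random Subjective Expected Utility}\label{sec:static}

\paragraph{Set up in the static model.}
Fix a set $X$ of prizes and a finite set $S$ of objective states. An \emph{act} maps $S$ to finitely supported lotteries on $X$, and a \emph{menu} is a finite nonempty set of acts. Acts are mixed state by state, and menus element by element. A \emph{subjective expected utility} (SEU) is a pair $v=(q,u)\in\Delta(S)\times\mathbb R^X$, which gives the act $f$ the value $v(f)=\sum_s q(s)u(f(s))$. We identify non-constant SEUs that represent the same preference; such SEUs have the same belief $q$. The set of maximizers of $v$ in $A$ is $M(A,v)$.

A \emph{tie-breaker} is a finitely additive probability $\tau$ over SEUs $w$ that is \emph{regular}: $w(f)=w(g)$ has probability zero whenever $f\ne g$. An agent with SEU $v$ chooses $f$ from $A$ when $w$ lies in
\[
E_v(f,A)=\{w: f\in M(M(A,v),w)\}.
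\]
By regularity, the sets $E_v(f,A)$ with $f\in A$ form a partition up to null sets. A mixture of $f\in A$ and $g\in B$ is optimal in the corresponding mixture of $A$ and $B$ exactly when $f$ and $g$ are both optimal. Applying this to $v$ and then to $w$ gives, for $\lambda\in(0,1)$,
\begin{equation}\label{eq:meet}
E_v\big(\lambda f+(1-\lambda)g,\ \lambda A+(1-\lambda)B\big)=E_v(f,A)\cap E_v(g,B),
\end{equation}
and hence
\begin{equation}\label{eq:add}
\sum_{g\in B}\tau\Big(E_v\big(\lambda f+(1-\lambda)g,\ \lambda A+(1-\lambda)B\big)\Big)=\tau\big(E_v(f,A)\big).
\end{equation}

\subsection{Representation in the static setting}

\begin{definition}\label{def:static}
An \emph{R-SEU rule} is a map of the form
\[
\sigma(f,A,s)=\sum_{v\in V}\psi(v,s)\,\tau_{v,s}\big(E_v(f,A)\big).
\]
Here $V$ is a finite set of distinct non-constant SEUs, $\psi$ is a probability on $V\times S$ with $\psi(v):=\sum_s\psi(v,s)>0$ for all $v$, and each $\tau_{v,s}$ is a tie-breaker. The rule has
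\begin{itemize}
\item \emph{no unforeseen contingencies} (NUC) if $\psi((q,u),s)>0$ implies $q(s)>0$;
\item \emph{correct interim beliefs} (CIB) if, for each $v=(q,u)\in V$, we have $\psi(v,s)=\psi(v)q(s)$ and $\tau_{v,s}$ does not depend on $s$.
\end{itemize}
\end{definition}

A finite mixture $\sum_i\beta_i\sigma_i$ of R-SEU rules is again one. Take $\psi=\sum_i\beta_i\psi_i$, and let $\tau_{v,s}$ be the average of the $\tau^i_{v,s}$ with weights proportional to $\beta_i\psi_i(v,s)$. This preserves NUC. It also preserves CIB, because the factor $q(s)$ cancels from the weights.

\subsection{Menus without ties}

Write $f^n\mto f$ if $f^n=(1-\alpha_n)f+\alpha_ng$ for a fixed act $g$ and weights $\alpha_n\to0$. Write $A^n\mto A$ if
\[
A^n=\bigcup_{f\in A}\big((1-\alpha_{n,f})\{f\}+\alpha_{n,f}B_f\big)
\]
for fixed menus $B_f$ and weights $\alpha_{n,f}\to0$. A strict inequality $v(f)>v(g)$ survives such perturbations for large $n$.

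\begin{definition}
A menu $A$ is \emph{without ties} for $\sigma$ if $\sigma(f^n,B^n\cup\{f^n\},s)\to\sigma(f,A,s)$ for all $f\in A$, all $s\in S$, and all sequences $f^n\mto f$ and $B^n\mto A\setminus\{f\}$.
\end{definition}

\section{Dynamic Random Subjective Expected Utility}\label{sec:dynamic}

\paragraph{Set up in the dynamic model.}
The periods are $0,\dots,T$ with $T\ge1$. There are finite state spaces $S_t$ and a finite set $Z$ of at least two consumption prizes. Put $X_T=Z$ and $X_t=Z\times\A_{t+1}$ for $t<T$, where $\A_t$ is the set of menus of acts with states $S_t$ and prizes $X_t$. Fix $z\in Z$. For $C\in\A_{t+1}$, let $\langle C\rangle$ be the period-$t$ act that pays $(z,C)$ for sure.

A \emph{path} of length $t$ is a sequence $h=(f_k,A_k,s_k)_{k<t}$ with $f_k\in A_k\in\A_k$ and $s_k\in S_k$. Its initial segment of length $k$ is $h_{<k}$. The path \emph{leads to} $A\in\A_t$ if $A$ is a continuation menu in the support of $f_{t-1}(s_{t-1})$; the empty path leads to every $A\in\A_0$. A path is \emph{feasible} if $h_{<k}$ leads to $A_k$ for all $k<t$.

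\paragraph{The observable in the dynamic model.}
The data $\rho$ and the probability $P(h)$ of a feasible path are defined together. Let $P(\emptyset)=1$, and call a feasible path with $P(h)>0$ a \emph{history}. For each history $h$ of length $t\le T$ and each menu $A$ to which it leads, the analyst observes a distribution $\rho_t(\cdot,A,\cdot\,|h)$ on $A\times S_t$, and
\[
P\big(h,(f,A,s)\big)=P(h)\,\rho_t(f,A,s|h).
\]
Feasible continuations of a path of probability zero have probability zero.\footnote{In \cite{duraj} the marginal of $\rho_t$ on $S_t$ is also assumed to be positive and independent of $A$. We do not need this. Nothing below changes if ``leads to'' is defined by the supports of $f_{t-1}$ in all states.}

The analyst reaches other menus by mixing with singletons. A \emph{dilution} of $h$ replaces each $(f_k,A_k)$ by
\[
\big(\lambda_kf_k+(1-\lambda_k)r_k,\ \lambda_kA_k+(1-\lambda_k)\{r_k\}\big)
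\]
for some act $r_k$ and some $\lambda_k\in(0,1]$. Every path of length $t\le T$ has a feasible dilution that leads to a prescribed menu $A$. Indeed, put $C_t=A$ and, working backwards, $r_k=\langle C_{k+1}\rangle$ and $C_k=\frac12A_k+\frac12\{r_k\}$.

\subsection{Representation}

We use the tree form in which \cite{duraj} carries out its proof. Appendix \ref{app:filtration} translates it into the filtration form.

Let $\Theta_0=\{\emptyset\}$. Each \emph{node} $\theta\in\Theta_t$ with $t\le T$ carries a period-$t$ R-SEU rule $\sigma^\theta$, with ingredients $\psi^\theta$ and $\tau^\theta$. Its children in $\Theta_{t+1}$ are the triples $(\theta,v,s)$ with $\psi^\theta(v,s)>0$. Thus a node is a sequence $(v_k,s_k)_{k<t}$. Define its probability $\pi(\theta)$, and the likelihood $L_\theta(h)$ of any path of the same length, by $\pi(\emptyset)=L_\emptyset(\emptyset)=1$ and
\[
\pi(\theta,v,s)=\pi(\theta)\psi^\theta(v,s),\qquad
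L_{(\theta,v,s)}\big(h,(f,A,s')\big)=L_\theta(h)\,\mathbf 1_{\{s=s'\}}\,\tau^\theta_{v,s}\big(E_v(f,A)\big).
\]

\begin{definition}
Such a tree is a \emph{DR-SEU representation} of $\rho$ if, for every $t\le T+1$,
\begin{equation}\tag{$R_t$}
P(h)=\sum_{\theta\in\Theta_t}\pi(\theta)L_\theta(h)\qquad\text{for all feasible paths $h$ of length $t$.}
\end{equation}
It has NUC (respectively CIB) if every $\sigma^\theta$ does.
\end{definition}

By \eqref{eq:meet}, dilution does not change likelihoods. Suppose $(R_t)$ and $(R_{t+1})$ hold and $h$ is a history of length $t$. Then every feasible dilution $h'$ of $h$ is a history, and if it leads to $A$,
\begin{equation}\label{eq:bayes}
\rho_t(f,A,s|h')=\sum_{\theta\in\Theta_t}\frac{\pi(\theta)L_\theta(h)}{P(h)}\,\sigma^\theta(f,A,s).
\end{equation}

\subsection{Axiomatic characterization}

In the axioms, $h=(f_k,A_k,s_k)_{k<t}$ is any history of length $t\le T$.

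\paragraph{Axiom 1: Contraction History Independence.}
Let $h$ lead to $A$, and let the history $h'$ arise from $h$ by enlarging one menu $A_k$ to $B_k\supseteq A_k$. If $\rho_k(f_k,A_k,s_k|h_{<k})=\rho_k(f_k,B_k,s_k|h_{<k})$, then $\rho_t(\cdot,A,\cdot\,|h)=\rho_t(\cdot,A,\cdot\,|h')$.

\paragraph{Axiom 2: Linear History Independence.}
Let $h$ lead to $A$, and fix $k<t$, $\lambda\in(0,1)$ and $B\in\A_k$. For $g\in B$, let $h^g$ arise from $h$ by replacing $(f_k,A_k)$ with $(\lambda f_k+(1-\lambda)g,\ \lambda A_k+(1-\lambda)B)$. If the paths $h^g$ are feasible, then for all $f\in A$ and $s\in S_t$,
\[
\sum_{g:\,P(h^g)>0}P(h^g)\big[\rho_t(f,A,s|h^g)-\rho_t(f,A,s|h)\big]=0 .
\]

\paragraph{Axiom 3: R-SEU in every period.}
There is an R-SEU rule $\rho^h$ such that, for each $A\in\A_t$, we have $\rho^h(\cdot,A,\cdot)=\rho_t(\cdot,A,\cdot\,|h')$ for some dilution $h'$ of $h$ that is a history and leads to $A$.

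\medskip
Axiom 3 does not presuppose that different dilutions give the same answer. Fix rules $\rho^h$ as in the axiom. A history is \emph{without ties} if each of its menus $A_k$ is without ties for $\rho^{h_{<k}}$. A sequence $h^n$ \emph{approximates} $h$ if $h^n$ is a dilution of a path $(f_k^n,A_k^n,s_k)_{k<t}$, where $f_k^n\mto f_k$ and $A_k^n\mto A_k$ for every $k$.

\paragraph{Axiom 4: History Continuity.}
If $h$ leads to $A$, then $\rho_t(f,A,s|h)$ lies in the convex hull of the limits $\lim_n\rho_t(f,A,s|h^n)$. The limits are taken along sequences of histories without ties that lead to $A$ and approximate $h$.

\begin{theorem}\label{thm:main}
Impose one of NUC and CIB, both in Axiom 3 and on the representation. The following are equivalent.
\begin{enumerate}
\item[(i)] $\rho$ satisfies Axioms 1--4.
\item[(ii)] $\rho$ satisfies Axioms 2--4.
\item[(iii)] $\rho$ has a DR-SEU representation.
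\end{enumerate}
Moreover, the representation can be chosen so that every $\sigma^\theta$ is one of the rules $\rho^h$. In any representation, $\rho^h$ is the mixture of the rules $\sigma^\theta$ given by \eqref{eq:bayes}.
\end{theorem}

The equivalence of (i) and (iii) is Theorem 2 of \cite{duraj}. By the last two sentences, any further requirement on the static rules passes from Axiom 3 to the representation, and it passes back whenever it survives mixing. Countable additivity of the tie-breakers is an example. With a single objective state in each period, the setting is that of \cite{fis}.

\section{Conclusion}\label{sec:conc}

Linear History Independence says that joint probabilities add up when a past choice is refined. Any two histories have a common refinement, and a constant act makes it observable. Together with History Continuity, this is all that is needed to link the static representations across periods.

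We have not treated the Evolving SEU and Gradual Learning specializations in \cite{duraj}. Proposition \ref{prop:zero} also raises a separate, static question that we do not answer: which axioms characterize the rules of Definition \ref{def:static}? Any answer can be substituted into Axiom 3 without changing our proof.

\begin{appendices}

\section{Two static lemmas}\label{app:static}

\begin{lemma}[Separation]\label{lem:sep}
Let $V$ be a finite set of distinct non-constant SEUs. There are an act $d_0$ and a menu $D=\{d_v:v\in V\}$ such that $v(d_v)>v(d_0)$ and $v(d_v)>v(d_{v'})$ for all $v\in V$ and all $v'\in V\setminus\{v\}$.
\end{lemma}

\begin{proof}
Finitely many acts witness that the preferences are distinct and non-constant. Let $Y$ be the finite set of their prizes. The acts with prizes in $Y$ form a polytope, whose relative interior contains the act $d_0$ that pays the uniform lottery on $Y$ in every state. Within its affine hull, each $v$ has a nonzero gradient, and the normalized gradients $e_v$ are distinct unit vectors. Put $d_v=d_0+\varepsilon e_v$ for small $\varepsilon>0$. Then $v(d_{v'})-v(d_0)=c_v\,e_v\cdot e_{v'}$ with $c_v>0$, and the Cauchy--Schwarz inequality gives the claim.
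\end{proof}

\begin{lemma}[Ties]\label{lem:ties}
Let $\sigma$ be as in Definition \ref{def:static}. A menu $A$ is without ties for $\sigma$ if and only if every $v\in V$ has a unique maximizer in $A$.
\end{lemma}

\begin{proof}
Let $m(f,s)$ be the sum of $\psi(v,s)$ over those $v$ with $M(A,v)=\{f\}$. If all maximizers are unique, then strict inequalities decide every choice. So $\sigma(f^n,B^n\cup\{f^n\},s)=m(f,s)=\sigma(f,A,s)$ for large $n$.

Conversely, take $d_0$ and $D$ from Lemma \ref{lem:sep}, and put
\[
f^n=(1-\tfrac1n)f+\tfrac1nd_0,\qquad B^n=(1-\tfrac1n)(A\setminus\{f\})+\tfrac1nD .
\]
If $M(A,v)=\{f\}$, then $v$ strictly prefers $f^n$ to all of $B^n$ for large $n$. Otherwise $v(g)\ge v(f)$ for some $g\in A\setminus\{f\}$, and $v$ strictly prefers $(1-\frac1n)g+\frac1nd_v$ to $f^n$. So if $A$ is without ties, then $\sigma(f,A,s)=m(f,s)$. Summing over $f$ and $s$ shows that the SEUs with a unique maximizer have total probability one.
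\end{proof}

\section{Proof of the main result}\label{app:main}

Clearly (i) implies (ii). For a tree built to depth $t$ and for $k<t$, let $V_k$ be the finite set of SEUs that occur in period $k$. Let $D_k=\{d_{k,v}:v\in V_k\}$ and $d_{k,0}$ be given by Lemma \ref{lem:sep} for $V_k$.

A node $\theta=(v_k,s_k)_{k<t}$ \emph{fits} a path $h$ if their objective states agree and $f_k\in M(A_k,v_k)$ for all $k$. If $L_\theta(h)>0$, then $\theta$ fits $h$. If $\theta$ fits $h$ and these maximizers are all unique, then $L_\theta(h)=1$. A path \emph{reveals} $\theta$ if it has likelihood one at $\theta$ and zero at every other node. Dilution affects neither notion.

\subsection{Sufficiency}

Assume (ii). Condition $(R_0)$ is trivial. Suppose the tree has been built to depth $t\le T$ so that $(R_0),\dots,(R_t)$ hold.

For each $\theta=(v_k,s_k)_{k<t}\in\Theta_t$, the path $(d_{k,v_k},D_k,s_k)_{k<t}$ reveals $\theta$. Let $h_\theta$ be a feasible dilution of it. Then $P(h_\theta)=\pi(\theta)>0$ by $(R_t)$, so we may define
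\[
\sigma^\theta:=\rho^{h_\theta}.
\]
This is an R-SEU rule with the required belief condition, and it determines the children of $\theta$.

Fix $A\in\A_t$, $f\in A$ and $s\in S_t$. For a feasible path $h$ of length $t$ that leads to $A$, write $Q(h)=P(h,(f,A,s))$. Condition $(R_{t+1})$ is the statement
\begin{equation}\label{eq:goal}
Q(h)=\sum_{\theta\in\Theta_t}\pi(\theta)L_\theta(h)\,\sigma^\theta(f,A,s).
\end{equation}
For $t=0$ it holds because $\sigma^\emptyset=\rho_0$, so let $t\ge1$.

\medskip\noindent
\textbf{Step 1: refinement.}
Let $h=(f_k,A_k,s_k)_{k<t}$ be feasible and lead to $A$, and let $B_k\in\A_k$ be arbitrary. Put $C_t=A$ and, working backwards,
\[
r_k=\langle C_{k+1}\rangle,\qquad C_k=\tfrac13A_k+\tfrac13B_k+\tfrac13\{r_k\}.
\]
This construction is symmetric in $(A_k)$ and $(B_k)$. For $g\in B_0\times\dots\times B_{t-1}$, define the path
\[
h*g=\big(\tfrac13f_k+\tfrac13g_k+\tfrac13r_k,\ C_k,\ s_k\big)_{k<t}.
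\]
We claim that
\begin{equation}\label{eq:refine}
P(h)=\sum_gP(h*g)\qquad\text{and}\qquad Q(h)=\sum_gQ(h*g).
\end{equation}

Consider first a replacement in a single period, as in Axiom 2. The probabilities $P$ add up by \eqref{eq:add} and $(R_t)$. Given this, Axiom 2 says exactly that the values of $Q$ add up. (If the path being refined has probability zero, all terms vanish.)

Now make such replacements in the order $k=0,\dots,t-1$, with $\lambda=\frac13$ and $B=\frac12B_k+\frac12\{r_k\}$. A replaced act leads to the old next menu through $f_k$, and to the new next menu through $r_k$. So every path met along the way is feasible and leads to $A$. This proves \eqref{eq:refine}.

\medskip\noindent
\textbf{Step 2: if a history $h$ reveals $\theta$ and leads to $A$, then $\rho_t(f,A,s|h)=\sigma^\theta(f,A,s)$.}
By Axiom 3, $\sigma^\theta(f,A,s)=\rho_t(f,A,s|h')$ for a dilution $h'$ of $h_\theta$ that leads to $A$. This $h'$ also reveals $\theta$, so it has the same objective states as $h$.

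Apply Step 1 to $h$, taking the $B_k$ to be the menus of $h'$. Let $m=h*g$, where $g$ lists the acts chosen in $h'$. By \eqref{eq:meet}, $m$ reveals $\theta$. Hence $P(m)=P(h)=P(h')=\pi(\theta)$. By the first identity in \eqref{eq:refine}, all other paths in the refinement of $h$ have probability zero. By the second, $Q(h)=Q(m)$.

Exchanging the roles of $h$ and $h'$ produces the same path $m$, so $Q(h')=Q(m)$ as well. Divide by $\pi(\theta)$.

\medskip\noindent
\textbf{Step 3: the same conclusion holds if $\theta$ is the only node that fits $h$.}
Let $h^n$ be any sequence as in Axiom 4. A node that does not fit $h$ either has a wrong state or strictly prefers some act in $A_k$ to $f_k$. Both defects persist along $h^n$ for large $n$. Since $\Theta_t$ is finite, eventually no node other than $\theta$ fits $h^n$. Since $P(h^n)>0$, we then have $L_\theta(h^n)>0$.

For each $k<t$, formula \eqref{eq:bayes} is available by the induction hypothesis. It shows that $\rho^{h^n_{<k}}$ gives positive weight to the period-$k$ SEU $v_k$ of $\theta$. As $h^n$ is without ties, Lemma \ref{lem:ties} implies that $v_k$ has a unique maximizer in the period-$k$ menu of $h^n$. Thus $L_\theta(h^n)=1$, and $h^n$ reveals $\theta$.

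By Step 2, every limit in Axiom 4 equals $\sigma^\theta(f,A,s)$. Therefore so does $\rho_t(f,A,s|h)$.

\medskip\noindent
\textbf{Step 4: general paths.}
Apply Step 1 with $B_k=D_k$. A node $\theta=(v_k,s_k)_{k<t}$ can fit $h*g$ only if its states are those of $h$ and $g=g^\theta:=(d_{k,v_k})_{k<t}$. So at most one node fits each $h*g$. By \eqref{eq:meet}, $L_\theta(h*g^\theta)=L_\theta(h)$.

The paths $h*g$ of positive probability therefore correspond one-to-one to the nodes with $L_\theta(h)>0$, and $P(h*g^\theta)=\pi(\theta)L_\theta(h)$ for these nodes. Step 3 gives
\[
Q(h*g^\theta)=\pi(\theta)L_\theta(h)\,\sigma^\theta(f,A,s).
\]
Summing and using \eqref{eq:refine} yields \eqref{eq:goal}. This completes the induction and proves (iii), with every $\sigma^\theta$ equal to some $\rho^h$. \qed

\subsection{Necessity}

Assume (iii).

\paragraph{Axiom 3.}
Feasible dilutions leading to any menu exist. By \eqref{eq:bayes}, all of them give the same mixture $\rho^h$ of the rules $\sigma^\theta$. This mixture is an R-SEU rule and inherits NUC or CIB. This also proves the last sentence of the theorem.

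\paragraph{Axiom 2.}
By \eqref{eq:add}, $\sum_gL_\theta(h^g)=L_\theta(h)$ for every $\theta$. Hence $(R_t)$ and $(R_{t+1})$ give $\sum_gP(h^g)=P(h)$ and $\sum_gP(h^g,(f,A,s))=P(h,(f,A,s))$. These two identities imply the axiom.

\paragraph{Axiom 1.}
Since $E_v(f_k,B_k)\subseteq E_v(f_k,A_k)$, we have $L_\eta(h'_{<k+1})\le L_\eta(h_{<k+1})$ for all $\eta\in\Theta_{k+1}$. By hypothesis these two segments have the same probability, so $(R_{k+1})$ forces equality for every $\eta$. The later factors of the likelihoods agree. Thus $L_\theta(h')=L_\theta(h)$ for all $\theta\in\Theta_t$, and \eqref{eq:bayes} applies.

\paragraph{Axiom 4.}
By \eqref{eq:bayes}, it suffices to obtain $\sigma^\theta(f,A,s)$ as a limit for each $\theta=(v_k,s_k)_{k<t}$ with $L_\theta(h)>0$. For each $k<t$ and $v\in V_k$, choose $a_{k,v}\in M(A_k,v)$, with $a_{k,v_k}=f_k$. Put
\[
a^n_{k,v}=(1-\tfrac1n)a_{k,v}+\tfrac1nd_{k,v},\qquad
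A_k^n=\{a^n_{k,v}:v\in V_k\}\cup\big((1-\tfrac1n)A_k+\tfrac1n\{d_{k,0}\}\big).
\]
Then $A_k^n\mto A_k$ and $a^n_{k,v_k}\mto f_k$. Each $v\in V_k$ has the unique maximizer $a^n_{k,v}$ in $A_k^n$, and these maximizers are distinct. So the path $(a^n_{k,v_k},A_k^n,s_k)_{k<t}$ reveals $\theta$.

Let $h^n$ be a feasible dilution of this path that leads to $A$. It is a history by $(R_t)$, it is without ties by Lemma \ref{lem:ties}, and the sequence $h^n$ approximates $h$. By \eqref{eq:bayes}, $\rho_t(f,A,s|h^n)=\sigma^\theta(f,A,s)$ for all $n$. The argument applies equally to $\rho^h(f,A,s)$ when $h$ does not lead to $A$. \qed

\section{Relation to the original formulation}\label{app:compare}

Nothing in this appendix is used in the proof of Theorem \ref{thm:main}.

\subsection{Filtration-based representations}\label{app:filtration}

Definition 6 of \cite{duraj} uses a finitely additive probability $\mu$, a filtration $(\mathcal F_t)$ of finite partitions, and an adapted process $(q_t,u_t,s_t)$ that takes different values on different cells. The tie-breaking SEUs $w_t$ are regular and independent given $\mathcal F_T$, and the conditional law of $w_t$ depends only on $(q_k,u_k)_{k\le t}$. The probability $P(h)$ must equal the $\mu$-probability that, in each period $k$, the state $s_k$ occurs and $w_k\in E_{(q_k,u_k)}(f_k,A_k)$.

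Given a tree, draw a leaf according to $\pi$, and then draw the $w_t$ independently from the tie-breakers along its branch. Let $\mathcal F_t$ be generated by the ancestor $(\theta,v,s)\in\Theta_{t+1}$ of the leaf, and let $(q_t,u_t,s_t)=(v,s)$. Add a constant to $u_t$, which changes no choice, so that $u_t$ determines $(\theta,v,s)$. If the tie-breakers do not depend on $s$, as under CIB, let $u_t$ determine only $(\theta,v)$. The requirements above then hold, the last one by $(R_t)$. NUC and CIB carry over directly.

Conversely, the cells of a filtration-based representation form a tree, and conditional independence gives $(R_t)$. In this direction we follow Appendices A.2 and B.1 of \cite{duraj}: SEUs that follow the same cell count as distinct only if their preferences differ, and CIB holds conditionally on the past and the current SEU.

Under NUC, Definition \ref{def:static} lets $\tau_{v,s}$ depend on $s$. The main-text definitions of \cite{duraj} allow this through the constants just described, while its appendix writes $\tau_v$. Both directions of the original argument are covered in the narrower form too. If the rules in Axiom 3 have tie-breakers independent of $s$, then so does our representation, because each $\sigma^\theta$ is some $\rho^h$. If the tie-breakers of a representation depend on $v$ alone, then so do those of every $\rho^h$.

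For an equivalence under NUC, however, dependence on $s$ has to be admitted. Suppose that $v$ follows two nodes, with different tie-breakers and different laws of $s$. After a history that pools the two nodes, tie-breaking is correlated with $s$.

\subsection{The two wordings of Axiom 3}

In \cite{duraj}, Axiom 3 asks that each history-dependent rule satisfy a list of static axioms, called Axiom 0, and restates this as the existence of an R-SEU representation. For the choice probabilities $\zeta(f,A)$ conditional on an objective state, the list includes the following.
\begin{itemize}
\item \emph{Monotonicity:} $\zeta(f,A)\ge\zeta(f,B)$ if $f\in A\subseteq B$.
\item \emph{Linearity:} $\zeta(\lambda f+(1-\lambda)g,\lambda A+(1-\lambda)\{g\})=\zeta(f,A)$ for $\lambda\in(0,1)$.
\item \emph{Extremeness:} only extreme points of a menu are chosen.
\item \emph{Continuity:} $A\mapsto\zeta(\cdot,A)$ is continuous from the Hausdorff to the weak topology.
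\item \emph{Finiteness:} there is $K$ such that each menu $A$ has a subset $B$ with $|B|\le K$ for which every $f\in A\setminus B$ admits $f^n\mto f$ and $B^n\mto B$ with $\zeta(f^n,B^n\cup\{f^n\})=0$.
\end{itemize}

\begin{proposition}\label{prop:zero}
If there are at least three prizes, no $\zeta$ has all five properties.
\end{proposition}

\begin{proof}
Finiteness and Continuity give $\zeta(f,B\cup\{f\})=0$ for $f\in A\setminus B$, and then $\zeta(f,A)=0$ by Monotonicity. So every menu contains an act chosen with probability at least $1/K$.

Take a disc of lotteries on three prizes, viewed as constant acts, and inscribe a regular $N$-gon. By Monotonicity, some vertex $f$ has probability at least $1/K$ in the triangle $A$ that it forms with its two neighbors. Choose $c>0$ so that $A'=b+c(A-f)$ has $f$ moved to the center $b$ of the disc and the two neighbors on the boundary. Since
\[
\tfrac{c}{1+c}A+\tfrac1{1+c}\{b\}=\tfrac1{1+c}A'+\tfrac c{1+c}\{f\},
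\]
Linearity gives $\zeta(b,A')=\zeta(f,A)\ge1/K$. As $N\to\infty$, a subsequence of the triangles $A'$ converges to the menu consisting of $b$ and the two ends of a diameter. By Continuity, $b$ is chosen from it with probability at least $1/K$. This contradicts Extremeness.
\end{proof}

The prize set $X_0$ is infinite, so Proposition \ref{prop:zero} applies in period $0$. Under the first wording of Axiom 3, sufficiency is therefore vacuous and necessity is false. The content of the theorem lies in the second wording, which implies our Axiom 3.

\subsection{Outcomes of probability zero in Axiom 2}

The definition in \cite{duraj} can be read as applying only when \emph{every} $h^g$ is a history. The proof of Lemma 9 there instead omits the paths of probability zero, as we do. Under the narrow reading, sufficiency fails.

To see this, let $T=2$, with one objective state per period. Take two equally likely types $a$ and $b$, each with a deterministic sequence of SEUs. Let their SEUs differ in every period, and let both strictly prefer some $d$ to some $d'$ in period $0$. Use $\{0,1\}$-valued tie-breakers, given by ultrafilters containing all the sets $\{w:w(f)\ne w(g)\}$ with $f\neq g$. Let $\rho_0$ and $\rho_1$ be the predictions of this model, but let $\rho_2$ be its prediction given the period-$0$ observation only.

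Axioms 1 and 3 clearly hold, as does Axiom 2 for $k=1$. For $k=0$, suppose every $h^g$ is a history. Then either there is a single one, a dilution of $h$, or there are two equally likely ones, one for each type. In both cases the identity in Axiom 2 holds. For Axiom 4, use the sequence from Appendix \ref{app:main}. If both types choose $f_0$, change its period-$0$ part by moving $f_0$ towards $d$ and the other acts towards $d'$.

Yet after a singleton menu followed by a choice that only $a$ makes, $\rho_2$ still averages over both types. Mixing period $0$ with a separating menu shows that this violates Axiom 2 as we state it. By Theorem \ref{thm:main}, there is no representation.

\subsection{Approximating histories in Axiom 4}

In the wording of \cite{duraj}, the histories $h^n$ themselves converge in mixture. Such sequences are among ours, so our Axiom 4 is weaker, and the sufficiency proof covers the original wording.

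Necessity requires the dilutions. If $f_0^n\mto f_0$, the acts $f^n_0$ together lead to only finitely many menus. Feasibility and $A_1^n\mto A_1$ then force $A_1^n=A_1$ for large $n$. If $T\ge2$ and the period-$1$ SEU is deterministic with a tie in $A_1$, there is thus no undiluted approximating sequence without ties. The necessity proof in \cite{duraj} does in fact dilute its sequence (Claim 3 of Appendix D.1.2).

\end{appendices}

\end{document}
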